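\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cbQ}{\overline{\mathbf{Q}}}
\newcommand{\cbF}{\overline{\mathbf{F}}}
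\newcommand{\mO}{\mathcal{O}}
\newcommand{\mbf}{\mathbf{f}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\cyc}{\overline{\mathrm{cyc}}}

\title{Breuil--M\'ezard conjectures for division algebras\\ via $p$-adic limits of orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dotto's theorem that the Breuil--M\'ezard conjecture for~$\GL_n$ over a $p$-adic field implies its analogue for the units of a central division algebra. The point is to show that the Jacquet--Langlands transfer of types commutes with reduction mod~$p$. We deduce this from the character identity defining the correspondence, by letting a regular element tend to an element of order prime to~$p$ and taking the limit of orbital integrals in the $p$-adic topology. No explicit description of the correspondence is needed. We also recover the compatibility with reduction mod~$\ell \ne p$.
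\end{abstract}

\tableofcontents

\section{Introduction.}
Fix a $p$-adic field~$F$ and a central division algebra~$D$ of dimension~$n^2$ over~$F$. The Breuil--M\'ezard conjecture~\cite{BM}, in the geometric form of~\cite{EG}, predicts that the special fibres of potentially semistable lifting rings of a mod~$p$ Galois representation~$\rhobar$ are governed by the reductions mod~$p$ of types for~$\GL_n(F)$. Gee and Geraghty~\cite{GG} showed for~$n = 2$ that it implies a similar statement with types for~$D^\times$, and Dotto~\cite{Dotto} proved this for every~$n$. The purpose of this paper is to simplify Dotto's proof.

Let~$\tau$ be a discrete series inertial type of dimension~$n$, with associated inertial class~$\fs(\tau)$ of representations of~$\GL_n(F)$. From the types of Schneider and Zink~\cite{SZ} one forms a virtual representation~$\sigma^+(\tau)$ of $\bK = \GL_n(\mO_F)$, written~$\sigma^+_{\fP_{\min}}(\tau)$ in~\cite{Dotto}. It has multiplicity one in the square-integrable members of~$\fs(\tau)$ and multiplicity zero in all other irreducible tempered representations. On the other side, let~$\sigma_D(\tau)$ be any irreducible representation of~$\mO_D^\times$ occurring in the inertial class that corresponds to~$\fs(\tau)$ under Jacquet--Langlands. Tensoring with the algebraic representation of highest weight~$\lambda$ gives~$\sigma^+(\tau, \lambda)$ and~$\sigma_D(\tau, \lambda)$. A bar will denote semisimplified reduction mod~$p$.

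\paragraph{Main results.}
Following~\cite{Dotto}, Deligne--Lusztig induction from an elliptic torus defines a homomorphism of Grothendieck groups $\JL_p : R_{\cbF_p}(\mO_D^\times) \to R_{\cbF_p}(\bK)$, which we recall in Section~\ref{transfers}. We prove the main theorem of~\cite{Dotto}, with no restriction on $p$, $n$, $F$ or~$D$.

\begin{thmintro}[Theorems~\ref{comparison} and~\ref{BMD}]
For all~$(\tau, \lambda)$ and all choices of~$\sigma_D(\tau)$ we have
\[
\JL_p(\sigmabar_D(\tau, \lambda)) = \sigmabar^+(\tau, \lambda).
\]
Consequently, the geometric Breuil--M\'ezard conjecture for~$\GL_n(F)$ implies the one for~$D^\times$.
\end{thmintro}

The assignment $\sigma_D(\tau) \mapsto \sigma^+(\tau)$ extends to a homomorphism~$\JL_{\bK}$ of Grothendieck groups in characteristic zero. We also reprove the second theorem stated in the introduction of~\cite{Dotto}.

\begin{thmintro}[Theorem~\ref{modl}]
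For a prime~$\ell \ne p$, the map~$\JL_{\bK}$ descends uniquely along reduction mod~$\ell$ to a homomorphism $\JL_\ell : R_{\cbF_\ell}(\mO_D^\times) \to R_{\cbF_\ell}(\bK)$.
\end{thmintro}

\paragraph{The method.}
The first theorem amounts to computing $f = \tr \sigma^+(\tau)$ at the elements~$x \in \bK$ of finite order prime to~$p$. The multiplicities of~$\sigma^+(\tau)$ determine the regular orbital integrals~$O_\gamma(f)$: up to sign, they are those of~$\tr \sigma_D(\tau)$. But~$x$ is usually not regular, and for a general class function~$f$ the integral~$O_\gamma(f)$ is unbounded as~$\gamma \to x$. Our observation is that it converges \emph{$p$-adically}. It is a sum over lattices, the summand is invariant under a pro-$p$ group, and the sizes of the orbits tend to zero in~$\bZ_p$. Along a suitable torus the limit is~$f(x)$ times a product of geometric series such as
\[
1 + q + q^2 + \cdots = (1-q)^{-1}.
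\]
The inverse of this product is the coefficient in the Deligne--Lusztig character formula, sign included, and the theorem follows.

\paragraph{Relation with earlier work.}
The proof in~\cite{Dotto} computes the characters of the two types separately. It relies on the description of the Jacquet--Langlands correspondence in terms of simple types~\cite{Inertial}, interior lifting of simple characters, the Glauberman correspondence and its symplectic signs, a formal degree formula, and an analysis of Lusztig series. We use none of these, and no result of~\cite{Dotto}. For the first theorem, type theory serves only to define~$\sigma^+(\tau)$ and to read off its multiplicities. Besides the Jacquet--Langlands character identity and the values of Deligne--Lusztig characters at semisimple elements, we quote three general facts of harmonic analysis: parabolic descent, the Weyl integration formula, and Kazhdan's density theorem.

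The statements, and the idea of composing with~$\JL_p$, are due to~\cite{GG, Dotto}. The characterization of~$\JL_{\bK}$ by multiplicities is attributed to Yao in the introduction of~\cite{Dotto}. Our Proposition~\ref{matching} is the classical computation of regular orbital integrals of pseudo-coefficients~\cite{DKV, Kazhdan}, adapted to an inertial class; Schneider--Zink types are also combined with the density theorem in~\cite[Section~3]{Scholze}. Dat~\cite{Dat} used the character identity together with Brauer characters to study congruences mod~$\ell \ne p$. The usual passage from regular to singular elements goes through Shalika germs and Rogawski's computation of the germ of the identity~\cite{RogBuilding}, as in~\cite[Proposition~2]{Kottwitz} and~\cite[Lemma~I.3.1]{HT}. Proposition~\ref{limit} is an elementary substitute for that theory in our situation. We have not found it in the literature, although the use of lattices and their zeta functions to study orbital integrals is well known, see for instance~\cite{Yun}.

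\paragraph{Structure of the article.}
Section~\ref{lattices} proves the limit formula and involves no representation theory. Section~\ref{types} recalls the types and compares their regular orbital integrals. These results are combined in Section~\ref{transfers}, and the application to lifting rings is in Section~\ref{BMsection}.

\paragraph{Notation and conventions.}
The field~$F$ is a finite extension of~$\bQ_p$, with uniformizer~$\varpi$ and residue field~$\mbf$ of order~$q$. The maximal order~$\mO_D$ has uniformizer~$\Pi$ and residue field~$\bd$. Recall that $[\bd : \mbf] = n$, that conjugation by~$\Pi$ generates~$\Gal(\bd/\mbf)$, and that every field extension of~$F$ of degree~$n$ embeds in~$D$.

Put $G = \GL_n(F)$. An element of~$G$ or~$D^\times$ is \emph{regular} if its (reduced) characteristic polynomial is separable. Elements $\gamma \in G$ and $\delta \in D^\times$ \emph{match} if these polynomials agree. A semisimple~$\gamma \in G$ is \emph{elliptic} if~$F[\gamma]$ is a field. Haar measures give volume one to~$\bK$, to~$\mO_D^\times$, and to the maximal compact subgroup of every maximal torus. For regular~$\gamma \in G$ with centralizer~$T$ we put $O_\gamma(f) = \int_{T \backslash G} f(g^{-1}\gamma g)\,dg$, and likewise in~$D^\times$. Class functions on~$\bK$ and~$\mO_D^\times$ are locally constant and are extended by zero to~$G$ and~$D^\times$.

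Representations are smooth, except for the algebraic factors attached to~$\lambda$. If~$\sigma$ is a finite-dimensional representation of a compact open subgroup~$H$ and~$\pi$ is admissible, we write $\langle \sigma, \pi \rangle = \dim \Hom_H(\sigma, \pi)$ and extend this additively to virtual~$\sigma$. For each prime~$\ell$, including~$p$, we fix an isomorphism $\bC \cong \cbQ_\ell$ and write~$\br_\ell$ for semisimplified reduction mod~$\ell$.

\section{Lattices and orbital integrals.}\label{lattices}
In this section we recover the value of a class function on~$\bK$ at an element of finite order prime to~$p$ from its regular orbital integrals.

\paragraph{Sums over lattices.}
Let $A = A_1 \times \cdots \times A_s$ be a product of field extensions of~$F$, of total degree~$n$, with maximal order~$\mO_A$. Identify~$A$ with~$F^n$ as a vector space, so that~$A^\times$ is a maximal torus of~$G$ and~$G/\bK$ is the set of $\mO_F$-lattices in~$A$. Let~$X$ be the set of lattices~$\Lambda$ such that $\mO_A\Lambda = \mO_A$. For any~$b \geq 0$,
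\begin{equation}\label{finiteness}
\text{only finitely many $\Lambda \in X$ are stable under multiplication by $\varpi^b \mO_A$,}
\end{equation}
since such a lattice satisfies $\varpi^b\mO_A = \varpi^b\mO_A\Lambda \subseteq \Lambda \subseteq \mO_A$.

Let~$f$ be a class function on~$\bK$ and let $\gamma \in \mO_A^\times$. Write~$f(\gamma | \Lambda)$ for the value of~$f$ at the matrix of~$\gamma$ in any basis of~$\Lambda$. It is zero unless $\gamma\Lambda = \Lambda$. If~$\gamma$ is regular, then
\begin{equation}\label{latticesum}
O_\gamma(f) = \sum_{\Lambda \in X} f(\gamma | \Lambda).
\end{equation}
Indeed, $A^\times = \Gamma \times \mO_A^\times$, where $\Gamma \cong \bZ^s$ is generated by uniformizers of the~$A_i$, so we may integrate over~$\Gamma \backslash G$ instead of~$A^\times \backslash G$. As~$\Gamma$ acts simply transitively on the fractional ideals of~$\mO_A$, it acts freely on~$G/\bK$ with~$X$ as a set of representatives. The sum has finitely many nonzero terms by~\eqref{finiteness}, because~$\mO_F[\gamma]$ has finite index in~$\mO_A$.

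Suppose now that~$A$ is a field of residue degree~$d$ over~$F$, and embed it in~$D$. A uniformizer of~$A$ lies in~$\Pi^d\mO_D^\times$. So the same argument gives
\begin{equation}\label{Dsum}
O_\delta(f_D) = \sum_{j=0}^{d-1} f_D(\Pi^{-j}\delta\Pi^j)
\end{equation}
for every class function~$f_D$ on~$\mO_D^\times$ and every regular $\delta \in \mO_A^\times \subseteq D^\times$.

\paragraph{A limit formula.}
We regard~$f$ as taking values in~$\cbQ_p$, with its $p$-adic topology. Let $U \subseteq \mO_A^\times$ be the product of the groups of principal units of the~$A_i$. It is an abelian pro-$p$ group acting on~$X$. Since it commutes with~$\gamma$, the number~$f(\gamma|\Lambda)$ depends only on the $U$-orbit~$\omega$ of~$\Lambda$, and we denote it by~$f(\gamma|\omega)$.

\begin{lemma}\label{continuity}
The series
\[
I(\gamma) = \sum_{\omega \in U \backslash X} \#\omega \cdot f(\gamma | \omega)
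\]
converges to a continuous function $\mO_A^\times \to \cbQ_p$, which equals~$O_\gamma(f)$ at regular~$\gamma$.
\end{lemma}
\begin{proof}
Stabilizers of lattices are open, so each~$\#\omega$ is a power of~$p$. If $\#\omega \leq p^k$, the lattices in~$\omega$ are fixed by the group of $p^k$-th powers in~$U$. This group is open, so it contains $1 + \varpi^b\mO_A$ for some~$b$ depending only on~$k$. By~\eqref{finiteness} there are finitely many such orbits. Hence $\#\omega \to 0$ in~$\bZ_p$. The function~$f$ takes finitely many values, which lie in a finite extension of~$\bQ_p$, so the series converges uniformly. Its terms are locally constant in~$\gamma$, so~$I$ is continuous. The last assertion is~\eqref{latticesum}.
\end{proof}

Let~$x \in \bK$ have finite order prime to~$p$. Its minimal polynomial is separable mod~$\varpi$. Hence $\mO_F[x] = \prod_{i=1}^s \mO_{L_i}$ for unramified extensions~$L_i/F$, of degrees~$d_i$ say, which correspond to the distinct irreducible factors of the characteristic polynomial of $\overline{x} \in \GL_n(\mbf)$. As a module over this ring, $\mO_F^n \cong \bigoplus_i \mO_{L_i}^{m_i}$ for some~$m_i \geq 1$. Put
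\[
A_x = \prod_{i=1}^s L_i(\varpi^{1/m_i}), \qquad c(x) = \prod_{i=1}^s \prod_{j=1}^{m_i - 1}(1 - q^{d_i j}).
\]
Take $A = A_x$, and identify~$\mO_A$ with~$\mO_F^n$ by an isomorphism of $\mO_F[x]$-modules. Then $x \in \mO_A^\times$. The regular elements are dense in~$\mO_A^\times$, since the discriminant is a nonzero polynomial function on~$A$.

\begin{pp}\label{limit}
For every class function~$f$ on~$\bK$ we have
\[
f(x) = c(x) \lim_{\gamma \to x} O_\gamma(f),
\]
where~$\gamma$ runs over the regular elements of~$\mO_{A_x}^\times$ and the limit is taken in~$\cbQ_p$.
\end{pp}
\begin{proof}
By Lemma~\ref{continuity} the limit exists and equals~$I(x)$. An $x$-stable lattice is a direct sum of free $\mO_{L_i}$-modules of ranks~$m_i$. It is therefore isomorphic to~$\mO_F^n$ over~$\mO_F[x]$, so that $f(x|\Lambda) = f(x)$. Let~$a_k$ be the number of $x$-stable~$\Lambda \in X$ such that~$\mO_A/\Lambda$ has length~$k$ over~$\mO_F[x]$. The group~$U$ preserves this length, so grouping the terms of~$I(x)$ gives $I(x) = f(x)\sum_k a_k$. We claim that
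\begin{equation}\label{zeta}
\sum_{k \geq 0} a_k t^k = \prod_{i=1}^s\prod_{j=1}^{m_i - 1}(1 - q^{d_i j}t)^{-1}.
\end{equation}
Each factor is a geometric series converging $p$-adically at~$t = 1$, so the claim gives $\sum_k a_k = c(x)^{-1}$, as required.

Both sides of~\eqref{zeta} are products over~$i$, so we may assume~$s = 1$ and drop the index. By the Hermite normal form, the finite index submodules of a free $\mO_L$-module of rank~$m$, counted by colength, have the classical generating function
\[
Z(t) = \sum_{k_0, \ldots, k_{m-1} \geq 0} \; \prod_{j=0}^{m-1} (q^{dj}t)^{k_j} = \prod_{j=0}^{m-1}(1 - q^{dj}t)^{-1}.
\]
Such a submodule of~$\mO_A$ lies in~$X$ if and only if it is not contained in the maximal ideal of~$\mO_A$. This ideal is free of rank~$m$ over~$\mO_L$, and it has colength one because~$A/L$ is totally ramified. Hence $\sum_k a_kt^k = Z(t) - tZ(t)$, which is~\eqref{zeta}.
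\end{proof}

\begin{example}
Let $n = 2$, $x = 1$ and $\gamma = 1 + \varpi^k\sqrt{\varpi}$. There are~$q^j$ lattices of colength~$j$ in~$X$, and~$\gamma$ fixes those with~$j \leq k$. Thus $O_\gamma(1_{\bK}) = 1 + q + \cdots + q^k$, which tends to $(1-q)^{-1} = c(1)^{-1}$.
\end{example}

\section{Types and harmonic analysis.}\label{types}
In this section we recall the types on both groups, and show that their characters have matching regular orbital integrals.

\paragraph{$\bK$-types for~$\GL_n(F)$.}
Call an inertial class~$\fs$ of~$G$ \emph{simple} if it contains essentially square-integrable representations. These then form one orbit under unramified twists~\cite{Zel80}. The simple classes are the classes~$\fs(\tau)$ attached to discrete series inertial types. We recall the definition of $\sigma^+(\fs(\tau)) = \sigma^+(\tau)$ from~\cite[Section~3]{Dotto}. For reduction mod~$p$ only its consequence~\eqref{multiplicity} will matter.

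Let~$\be$ be a finite field, let~$r$ divide~$N$, and let~$\pi_0$ be an irreducible cuspidal representation of~$\GL_{N/r}(\be)$. Write~$\times$ for parabolic induction and~$\St(\pi_0, i)$ for the generic constituent of~$\pi_0^{\times i}$. As $\fP = (r_1, \ldots, r_k)$ runs over the partitions of~$r$, the representations
\[
\pi_{\fP}(\pi_0) = \St(\pi_0, r_1) \times \cdots \times \St(\pi_0, r_k)
\]
form a basis of the group of virtual representations of~$\GL_N(\be)$ in the Harish-Chandra series of~$\pi_0^{\otimes r}$ \cite[Sections~3, 4]{SZ}. Let~$\sigma^+(\pi_0)$ be the member of the dual basis indexed by the partition~$(r)$.

Choose a representative~$\theta$ of each conjugacy class of maximal simple characters in~$G$, including the one of level zero, such that the associated group~$J_\theta$ lies in~$\bK$. Choose also a $\beta$-extension~$\kappa_\theta$, which is a representation of~$J_\theta$. The group~$J_\theta$ has a normal pro-$p$ subgroup~$J^1_\theta$ with $J_\theta/J^1_\theta \cong \GL_N(\be)$, for some~$N$ and~$\be$ depending on~$\theta$. By the classification of simple types~\cite{BK}, the simple inertial classes~$\fs$ correspond bijectively to the pairs~$(\theta, \pi_0)$, with~$\pi_0$ as above. One defines
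\[
\sigma^+(\fs) = \Ind_{J_\theta}^{\bK}\left(\kappa_\theta \otimes \sigma^+(\pi_0)\right).
\]
Let~$\pi$ be an irreducible tempered representation of~$G$. By~\cite[Lemma~5.2, Proposition~5.9]{SZ}, the representation $\Hom_{J^1_\theta}(\kappa_\theta, \pi)$ of~$\GL_N(\be)$ has no constituent in the series of~$\pi_0^{\otimes r}$ if $\pi \notin \fs$. If $\pi \in \fs$ it is isomorphic to~$\pi_{\fP}(\pi_0)$, where~$\fP$ lists the lengths of the segments of~$\pi$. By Frobenius reciprocity,
\begin{equation}\label{multiplicity}
\langle \sigma^+(\fs), \pi \rangle =
\begin{cases}
1 & \text{if $\pi \in \fs$ and $\pi$ is square-integrable,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\paragraph{$\bK$-types for~$D^\times$.}
An inertial class of~$D^\times$ is an orbit of irreducible representations under unramified twists. The next lemma is standard Clifford theory.

\begin{lemma}\label{Clifford}
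Let~$\sigma_D$ be an irreducible representation of~$\mO_D^\times$. The irreducible representations of~$D^\times$ containing~$\sigma_D$ form a single inertial class~$\fs_D$, and each contains it once.
\end{lemma}
\begin{proof}
Let~$S \supseteq F^\times\mO_D^\times$ be the stabilizer of the isomorphism class of~$\sigma_D$ in~$D^\times$. As $S/\mO_D^\times \cong \bZ$, there is an extension~$\widetilde{\sigma}$ of~$\sigma_D$ to~$S$. The restriction of $\pi_D = \Ind_S^{D^\times}\widetilde{\sigma}$ to~$\mO_D^\times$ is the sum of the distinct conjugates of~$\sigma_D$, which~$D^\times$ permutes transitively. So~$\pi_D$ and its unramified twists are irreducible and contain~$\sigma_D$ once. If an irreducible~$\pi'$ contains~$\sigma_D$, then $S/\mO_D^\times$ has an eigenvector in $\Hom_{\mO_D^\times}(\widetilde{\sigma}, \pi')$. By Frobenius reciprocity it gives a nonzero map from an unramified twist of~$\pi_D$ to~$\pi'$.
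\end{proof}

The Jacquet--Langlands correspondence~\cite{DKV, RogJL} is a bijection~$\JL$ between the irreducible representations of~$D^\times$ and the irreducible essentially square-integrable representations of~$G$. It respects twists and central characters, and the Harish-Chandra characters satisfy
\begin{equation}\label{characteridentity}
\Theta_{\JL(\pi_D)}(\gamma) = (-1)^{n-1}\Theta_{\pi_D}(\delta)
\end{equation}
for matching regular~$\gamma$ and~$\delta$. Define $\JL_{\bK} : R_{\bC}(\mO_D^\times) \to R_{\bC}(\bK)$ on irreducible representations by $\JL_{\bK}(\sigma_D) = \sigma^+(\fs)$, where~$\fs$ is the inertial class containing~$\JL(\fs_D)$. Thus $\JL_{\bK}(\sigma_D(\tau)) = \sigma^+(\tau)$ for every choice of~$\sigma_D(\tau)$.

\begin{defn}
A virtual representation~$\sigma$ of~$\bK$ is a \emph{transfer} of a virtual representation~$\sigma_D$ of~$\mO_D^\times$ if, for every irreducible tempered representation~$\pi$ of~$G$,
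\[
\langle \sigma, \pi \rangle =
\begin{cases}
\langle \sigma_D, \JL^{-1}(\pi) \rangle & \text{if $\pi$ is square-integrable,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{defn}

By~\eqref{multiplicity}, Lemma~\ref{Clifford} and additivity, $\JL_{\bK}(\sigma_D)$ is a transfer of~$\sigma_D$.

\paragraph{Regular orbital integrals.}
We will use the following three classical results.

\begin{enumerate}
\item[(a)] \emph{Parabolic descent} \cite{vD}. Let~$P$ be a proper standard parabolic subgroup of~$G$ with Levi factor~$M$, and let $h \in C_c^\infty(G)$. The constant term $h^P \in C_c^\infty(M)$ satisfies $\tr \pi(h^P) = \tr (\Ind_P^G\pi)(h)$ for every irreducible representation~$\pi$ of~$M$, with normalized induction. If~$\gamma \in M$ is regular in~$G$, the orbital integral of~$h^P$ at~$\gamma$ in~$M$ is a nonzero multiple of~$O_\gamma(h)$. Recall also that if~$\pi$ is tempered, then~$\Ind_P^G\pi$ is irreducible, tempered and not square-integrable~\cite{Jacquet, Zel80}.

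\item[(b)] \emph{Density} \cite[Theorem~0]{Kazhdan}. If a function in~$C_c^\infty(M)$ has trace zero in every irreducible tempered representation of~$M$, then its regular orbital integrals vanish.

\item[(c)] \emph{Weyl integration} \cite{HC70, HC99}. On either~$G$ or~$D^\times$, let~$h$ be a locally constant function of compact support and~$\pi$ an irreducible representation. Then $t \mapsto O_t(h)$ is locally constant on the regular set, and
\[
\tr \pi(h) = \sum_T \frac{1}{\#W_T}\int_T \Delta(t)\,\Theta_\pi(t)\,O_t(h)\,dt,
\]
the integrals being absolutely convergent. Here~$T$ runs over the conjugacy classes of maximal tori, $W_T$ is the normalizer of~$T$ modulo~$T$, and $\Delta(t) = |\prod_{i \ne j}(1 - t_i/t_j)|_F$ in terms of the roots~$t_i$ of the characteristic polynomial.
\end{enumerate}

The maximal tori of~$D^\times$ and the elliptic maximal tori of~$G$ are both classified by the isomorphism classes of field extensions~$A/F$ of degree~$n$. In both groups $T = A^\times$ and $W_T = \Aut(A/F)$, by the Skolem--Noether theorem.

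\begin{pp}\label{matching}
Let~$\sigma$ be a transfer of~$\sigma_D$ and let~$\gamma \in G$ be regular. Then
\[
O_\gamma(\tr\sigma) =
\begin{cases}
0 & \text{if $\gamma$ is not elliptic,}\\
(-1)^{n-1}O_\delta(\tr\sigma_D) & \text{if $\gamma$ matches $\delta \in D^\times$.}
\end{cases}
\]
\end{pp}
\begin{proof}
Inversion preserves ellipticity and matching, so we may work with $h(g) = \tr\sigma(g^{-1})$ and $h_D(g) = \tr\sigma_D(g^{-1})$ instead. These satisfy $\tr\pi(h) = \langle\sigma, \pi\rangle$ and $\tr\pi_D(h_D) = \langle\sigma_D, \pi_D\rangle$.

If~$\gamma$ is not elliptic, then up to conjugacy it lies in the Levi factor~$M$ of a proper standard parabolic subgroup~$P$. By~(a), the function~$h^P$ has trace zero in every irreducible tempered representation of~$M$. So $O_\gamma(h) = 0$ by~(b) and~(a).

For regular~$\delta \in D^\times$ put $\Phi(\delta) = (-1)^{n-1}O_\gamma(h) - O_\delta(h_D)$, where~$\gamma$ matches~$\delta$. This is a locally constant, conjugation invariant function on the regular set. It vanishes outside~$\mO_D^\times$, since there $\det\gamma$ is not a unit. Let~$\pi_D$ be an irreducible representation of the profinite group~$D^\times/\varpi^{\bZ}$, so that~$\JL(\pi_D)$ is square-integrable, and put $\phi = \Theta_{\pi_D}$. By~(c), the previous paragraph and~\eqref{characteridentity},
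\[
\sum_{T \subseteq D^\times} \frac{1}{\#W_T}\int_T \Delta(t)\,\phi(t)\,\Phi(t)\,dt = \langle \sigma, \JL(\pi_D)\rangle - \langle \sigma_D, \pi_D\rangle = 0.
\]
By linearity the left side vanishes for every locally constant class function~$\phi$ on~$D^\times/\varpi^{\bZ}$. This group contains~$\mO_D^\times$ as an open normal subgroup. Given a regular $\delta \in \mO_D^\times$, choose a compact open neighbourhood of~$\delta$ in the regular set of~$\mO_D^\times$ on which~$\Phi$ is constant. The union of its conjugates is compact and open. Taking for~$\phi$ its indicator function, we find that a positive multiple of~$\Phi(\delta)$ is zero.
\end{proof}

\section{Jacquet--Langlands transfers.}\label{transfers}

\paragraph{Mod~$p$ reduction.}
Irreducible $\cbF_p$-representations of~$\bK$ and~$\mO_D^\times$ factor through~$\GL_n(\mbf)$ and~$\bd^\times$ respectively. So a virtual $\cbF_p$-representation~$a$ of either group is determined by its Brauer character~$\Br(a)$ on the finite quotient. Every element of order prime to~$p$ in the quotient is the image~$\overline{x}$ of an element~$x$ of the same order, because the kernel is pro-$p$. For a continuous finite-dimensional $\cbQ_p$-representation~$V$ we then have $\Br(\br_p V)(\overline{x}) = \tr V(x)$.

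A basis of~$\bd$ over~$\mbf$ makes~$\bd^\times$ an elliptic maximal torus of~$\GL_n(\mbf)$. Write~$R_w$ for Deligne--Lusztig induction from this torus. The homomorphism
\[
\JL_p : R_{\cbF_p}(\mO_D^\times) \to R_{\cbF_p}(\bK)
\]
is defined by $\JL_p(\br_p\chi) = (-1)^{n-1}\br_p R_w(\chi)$ for the characters $\chi : \bd^\times \to \cbQ_p^\times$.

Let~$x \in \bK$ have finite order prime to~$p$, and let~$C$ be the centralizer of the semisimple element~$\overline{x}$ in~$\GL_n(\mbf)$. The character formula of Deligne and Lusztig (\cite{DL}, see~\cite[Proposition~7.5.3]{Carter}) reads
\[
R_w(\chi)(\overline{x}) = \epsilon \, \frac{(\#C)_{p'}}{\#\bd^\times} \sum_{y} \chi(y).
\]
Here~$y$ runs over the conjugates of~$\overline{x}$ lying in~$\bd^\times$, the subscript denotes the prime-to-$p$ part, and~$\epsilon$ is~$-1$ raised to the difference of the split $\mbf$-ranks of~$C$ and of the torus. If~$x$ is not elliptic the sum is empty. If~$F[x]$ is a field of degree~$d$ and $m = n/d$, then~$y$ runs over the~$d$ distinct eigenvalues of~$\overline{x}$ in~$\bd$. In this case $C \cong \GL_m(\bF_{q^d})$ and $\epsilon = (-1)^{m-1}$, so the coefficient is $(-1)^{m-1}\prod_{j=1}^{m-1}(q^{dj} - 1) = c(x)$. By additivity, in both cases and for all $a \in R_{\cbF_p}(\mO_D^\times)$,
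\begin{equation}\label{JLp}
\Br(\JL_p a)(\overline{x}) = (-1)^{n-1}c(x)\sum_y \Br(a)(y).
\end{equation}

Finally, let $\lambda = (\lambda_\iota)$ be a family of dominant weights of~$\GL_n$ indexed by the $\bQ_p$-embeddings $\iota : F \to \cbQ_p$. Form the tensor product of the irreducible algebraic representations of~$\GL_n(\cbQ_p)$ with these highest weights. The group~$\bK$ acts on it through the~$\iota$, and~$\mO_D^\times$ acts through isomorphisms $D \otimes_{F, \iota}\cbQ_p \cong M_n(\cbQ_p)$. Call these representations~$L_\lambda$ and~$L_\lambda^+$. Their traces agree at matching elements, because the character of an algebraic representation is a function of the characteristic polynomial. By definition, $\sigma^+(\tau, \lambda) = \sigma^+(\tau) \otimes L_\lambda$ and $\sigma_D(\tau, \lambda) = \sigma_D(\tau) \otimes L_\lambda^+$.

\begin{thm}\label{comparison}
If~$\sigma$ is a transfer of~$\sigma_D$, then $\JL_p(\br_p(\sigma_D \otimes L_\lambda^+)) = \br_p(\sigma \otimes L_\lambda)$ for all~$\lambda$. In particular, for every discrete series inertial type~$\tau$ and every choice of~$\sigma_D(\tau)$,
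\[
\JL_p(\sigmabar_D(\tau, \lambda)) = \sigmabar^+(\tau, \lambda).
\]
\end{thm}
\begin{proof}
Let~$x \in \bK$ have finite order prime to~$p$, and put $A = A_x$. We compare the two Brauer characters at~$\overline{x}$.

If~$x$ is not elliptic then~$A$ is not a field, so no regular element of~$\mO_A^\times$ is elliptic. Propositions~\ref{matching} and~\ref{limit} give $\tr\sigma(x) = 0$. The sum in~\eqref{JLp} is empty, so both Brauer characters vanish at~$\overline{x}$.

If~$x$ is elliptic then~$A$ is a field of residue degree $d = [F[x] : F]$. Embed it in~$D$, so that each element of~$A^\times \subseteq G$ matches its image in~$D^\times$. By Proposition~\ref{matching} and~\eqref{Dsum}, every regular $\gamma \in \mO_A^\times$ satisfies
\[
O_\gamma(\tr\sigma) = (-1)^{n-1}\sum_{j=0}^{d-1}\tr\sigma_D(\Pi^{-j}\gamma\Pi^j).
\]
The right side is locally constant on all of~$\mO_A^\times$. Put $x_j = \Pi^{-j}x\Pi^j \in \mO_D^\times$ and let~$\gamma$ tend to~$x$. Proposition~\ref{limit} yields
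\[
\tr\sigma(x) = (-1)^{n-1}c(x)\sum_{j=0}^{d-1}\tr\sigma_D(x_j).
\]
Each~$x_j$ matches~$x$, so $\tr L_\lambda(x) = \tr L_\lambda^+(x_j)$, and the same formula holds for~$\sigma \otimes L_\lambda$ and~$\sigma_D \otimes L_\lambda^+$. Since conjugation by~$\Pi$ generates~$\Gal(\bd/\mbf)$, the images of $x_0, \ldots, x_{d-1}$ in~$\bd$ are the~$d$ distinct eigenvalues of~$\overline{x}$. Comparison with~\eqref{JLp} completes the proof.
\end{proof}

\begin{rk}
The case $\sigma_D = 0$ shows that the reduction mod~$p$ of any virtual representation of~$\bK$ is determined by its multiplicities in the irreducible tempered representations of~$G$.
\end{rk}

\paragraph{Mod~$\ell$ reduction.}
Let~$\ell \ne p$. For~$g$ in~$G$ or~$D^\times$, put $\varepsilon(g) = 1$ if the roots of the characteristic polynomial of~$g$ are units whose residue classes have order prime to~$\ell$, and $\varepsilon(g) = 0$ otherwise. An element of~$\bK$ or~$\mO_D^\times$ has $\varepsilon(g) = 1$ exactly when the closed subgroup it generates has pro-order prime to~$\ell$. By the theory of Brauer characters, a virtual representation~$\sigma$ of either group satisfies $\br_\ell(\sigma) = 0$ if and only if $\varepsilon\tr\sigma = 0$.

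\begin{lemma}\label{stable}
The $\bC$-span of the functions~$\tr\sigma^+(\fs)$, for simple~$\fs$, is stable under multiplication by~$\varepsilon$.
\end{lemma}
\begin{proof}
Fix~$\theta$. As~$J^1_\theta$ is pro-$p$, the restriction of~$\varepsilon$ to~$J_\theta$ is inflated from the indicator function~$\overline{\varepsilon}$ of the elements of order prime to~$\ell$ in~$\GL_N(\be)$. Multiplication by~$\varepsilon$ commutes with induction from~$J_\theta$ to~$\bK$. So it is enough to show that~$\overline{\varepsilon}$ preserves the span of the~$\tr\sigma^+(\pi_0)$.

Under parabolic induction, $\bigoplus_k R_{\bC}(\GL_k(\be))$ is a polynomial ring on the~$\St(\pi_0, i)$, for all cuspidal~$\pi_0$ and all~$i \geq 1$~\cite{Zel81}. So the monomials of degree~$N$ give a basis of the class functions on~$\GL_N(\be)$, and those with at least two factors span the space~$\mathcal{I}$ generated by inductions from proper Levi subgroups. Distinct Harish-Chandra series are orthogonal, so the~$\sigma^+(\pi_0)$ are the members of the dual basis indexed by the monomials with one factor. Their characters therefore span~$\mathcal{I}^\perp$. On a parabolic subgroup~$\overline{\varepsilon}$ factors through the Levi quotient, because the unipotent radical is a $p$-group. Hence multiplication by~$\overline{\varepsilon}$ preserves~$\mathcal{I}$. Being self-adjoint, it preserves~$\mathcal{I}^\perp$.
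\end{proof}

\begin{thm}\label{modl}
There is a unique homomorphism $\JL_\ell : R_{\cbF_\ell}(\mO_D^\times) \to R_{\cbF_\ell}(\bK)$ such that $\JL_\ell \circ\, \br_\ell = \br_\ell \circ \JL_{\bK}$.
\end{thm}
\begin{proof}
The map~$\br_\ell$ is surjective for finite groups~\cite[Theorem~33]{Serre}, hence for~$\mO_D^\times$. It remains to show that if~$\sigma_D$ is a virtual representation with $\varepsilon\tr\sigma_D = 0$, then $f = \varepsilon\tr\JL_{\bK}(\sigma_D)$ is zero. Since~$\varepsilon$ is a function of the characteristic polynomial, it can be moved in and out of orbital integrals on both groups. Proposition~\ref{matching} then shows that all regular orbital integrals of~$f$ vanish. By~(c), $f$ has trace zero in every irreducible representation of~$G$. By Lemma~\ref{stable} we can write $f = \sum_{\fs} b_{\fs}\tr\sigma^+(\fs)$. If~$\pi \in \fs$ is square-integrable, with contragredient~$\pi^\vee$, then~\eqref{multiplicity} gives $b_{\fs} = \tr\pi^\vee(f) = 0$.
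\end{proof}

\section{Breuil--M\'ezard conjectures.}\label{BMsection}
Let~$E/\bQ_p$ be a finite extension with uniformizer~$\varpi_E$ and residue field~$k_E$. We take it large enough to contain all embeddings of~$F$, and so that the irreducible $\cbF_p$-representations of~$\bK$ and~$\mO_D^\times$ are defined over~$k_E$. The Grothendieck groups over~$k_E$ and over~$\cbF_p$ are then the same. Let $\rhobar : \Gal(\overline{F}/F) \to \GL_n(k_E)$ be continuous, with universal lifting ring~$R^\square_{\rhobar}$ over~$\mO_E$.

For a discrete series inertial type~$\tau$ defined over~$E$, consider Kisin's potentially semistable lifting ring of type~$(\tau, \lambda)$~\cite{Kisin}. As in~\cite[Section~4]{Dotto}, let $R^\square_{\rhobar}(\tau, \lambda)_{\fP_{\min}}$ be the reduced $\mO_E$-flat quotient given by the components on which the Weil--Deligne representation is generically the parameter of an essentially square-integrable representation. The special fibres of these rings define cycles of a common dimension on $\operatorname{Spec} R^\square_{\rhobar}/\varpi_E$. Write~$\mathcal{Z}$ for the group of cycles of that dimension, and $Z(\tau, \lambda) \in \mathcal{Z}$ for the cycle of $R^\square_{\rhobar}(\tau, \lambda)_{\fP_{\min}}/\varpi_E$. The hypothesis below is the form of the conjecture for~$\GL_n(F)$ assumed in~\cite[Section~6]{Dotto}.

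\begin{thm}\label{BMD}
Suppose there is a homomorphism $\cyc : R_{k_E}(\bK) \to \mathcal{Z}$ with $\cyc(\sigmabar^+(\tau, \lambda)) = Z(\tau, \lambda)$ for all~$(\tau, \lambda)$ as above. Then there is a homomorphism $\cyc_{D^\times} : R_{k_E}(\mO_D^\times) \to \mathcal{Z}$ with
\[
\cyc_{D^\times}(\sigmabar_D(\tau, \lambda)) = Z(\tau, \lambda)
\]
for all such~$(\tau, \lambda)$ and all choices of~$\sigma_D(\tau)$.
\end{thm}
\begin{proof}
Take $\cyc_{D^\times} = \cyc \circ \JL_p$ and apply Theorem~\ref{comparison}.
\end{proof}

\begin{rk}
For $\ell \ne p$, a Breuil--M\'ezard statement for~$D^\times$ is deduced in~\cite[Section~6]{Dotto} from the existence of~$\JL_\ell$ and Shotton's theorem~\cite[Theorem~4.6]{Shotton}. Theorem~\ref{modl} supplies the first of these inputs, and we have nothing to change in the deduction.
\end{rk}

\end{document}
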